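\documentclass[11pt,a4paper]{article}
\usepackage[margin=2.8cm]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}
\DeclareMathOperator{\Ric}{Ric}
\DeclareMathOperator{\Vol}{Vol}
\DeclareMathOperator{\diam}{diam}
\newcommand{\Rm}{\mathrm{Rm}}
\newcommand{\R}{\mathbb{R}}

\title{\bf A short proof of orbifold compactness\\ for gradient Ricci solitons}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We give a short proof of X.~Zhang's theorem that closed shrinking gradient
Ricci solitons of dimension $n\ge4$, with Ricci curvature and volume bounded
below and with diameter and $L^{n/2}$ norm of curvature bounded above,
subconverge to an orbifold soliton, which is a manifold when $n$ is odd. The
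orbifold charts are given by harmonic functions of the drift Laplacian, whose
Hessians are controlled by the maximum principle. The proof uses no Sobolev
constant estimate, Moser iteration, Yang--Mills gauge or refined Kato
inequality, and dimension four needs no separate treatment.

\medskip\noindent{\bf Subj.\ Class:} differential geometry.
\end{abstract}

\section{Introduction}

By the work of Cheeger and Gromov, bounds on sectional curvature and diameter,
together with a lower bound on volume, prevent a sequence of closed manifolds
from degenerating. For Einstein metrics, Anderson \cite{An1}, Nakajima
\cite{Na}, Bando--Kasue--Nakajima \cite{BKN} and Tian \cite{Ti} showed that a
bound on $\int|\Rm|^{n/2}$ can replace the pointwise curvature bound, provided
that the limit is allowed finitely many orbifold points.

The same question arises for the self-similar solutions of the Ricci flow
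$\partial_tg=-2\Ric$. In this paper a \emph{soliton} is a shrinking gradient
Ricci soliton $(M,g,u)$, not necessarily complete, normalized so that
\begin{equation}\label{soliton}
\Ric+\nabla^2u=g .
\end{equation}
Our purpose is to give a simple proof of the following theorem of X.~Zhang
\cite{Zh}.

\begin{theorem}\label{main}
Fix $n\ge4$ and $C_1,\dots,C_4>0$. Let $(M_\alpha,g_\alpha,u_\alpha)$ be closed
connected $n$-dimensional solitons with
\begin{enumerate}
\item[(1)] $\Ric(g_\alpha)\ge-C_1g_\alpha$;
\item[(2)] $\diam(M_\alpha,g_\alpha)\le C_2$;
\item[(3)] $\Vol(M_\alpha,g_\alpha)\ge C_3$;
\item[(4)] $\int_{M_\alpha}|\Rm|^{n/2}\,dV\le C_4$.
\end{enumerate}
After passing to a subsequence, they converge in the Cheeger--Gromov sense to a
compact orbifold soliton $(M_\infty,g_\infty,u_\infty)$ with finitely many
singular points.

For odd $n$ the limit has no singular points, the convergence is smooth
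everywhere, and $M_\alpha$ is diffeomorphic to $M_\infty$ for large $\alpha$.
\end{theorem}

\begin{remark}
By an \emph{orbifold soliton} we mean a length space which is a smooth soliton
outside a finite set of \emph{singular points}, with the following property.
Each singular point has a neighbourhood $B^n/\Gamma$, where
$\Gamma\subset O(n)$ is a nontrivial finite group acting freely on $S^{n-1}$,
and the lifts of $g_\infty,u_\infty$ extend to a smooth soliton on the ball
$B^n$. \emph{Cheeger--Gromov convergence} means Gromov--Hausdorff convergence
which is smooth, in the sense of (B) below, outside the singular points.
\end{remark}

The K\"ahler case is due to Cao--Sesum \cite{CS}. Weber \cite{We} and
Haslhofer--M\"uller \cite{HM} later weakened the hypotheses. The main
difficulty in all these results is the smoothness of the limit metric in an
orbifold chart, since $\epsilon$-regularity gives only $|\Rm|=o(r^{-2})$ at
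distance $r$ from a singular point. The established argument has three stages.
One first constructs a chart in which the metric is continuous. One then proves
that the curvature is bounded, by Sibner's iteration \cite{Sib} if $n\ge5$, and
with the additional help of Uhlenbeck's broken Hodge gauges \cite{Uh,Ti} if
$n=4$. (For Einstein metrics a refined Kato inequality is an alternative
\cite{BKN}.) Finally one constructs a better chart by \cite[Theorem 5.1]{BKN}
and applies elliptic regularity. Other removability theorems are due to
Smith--Yang \cite{SY} and, for much larger singular sets and by way of RCD
spaces, to Antonelli--Sz\'ekelyhidi \cite{AS}.

We replace the three stages by one linear Dirichlet problem. Let
$L=\Delta-\nabla_{\nabla u}$. On the universal cover of a punctured
neighbourhood of a singular point we solve $Lh^a=0$, $a=1,\dots,n$, with almost
linear boundary values. The Hessians $\nabla^2h^a$ satisfy the same kind of
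equation as $\Rm$, but they are less singular. The maximum principle applies to
solutions which are $O(r^{-b})$ with $b<n-2$. In dimension four this just fails
for $\Rm$, while for $\nabla^2h^a$ we may take $b=5/4$. The resulting estimate
shows that $h$ is a chart at the singular point. In this chart the metric solves
an elliptic system from which $u$ has disappeared, and so it is smooth. No
improvement of the curvature estimate is needed beforehand.

This argument is the contribution of the paper, and its ingredients have
precedents. Harmonic coordinates as a tool for regularity go back to \cite{DK},
and the commutation formulas for $L$ are known (see \cite[Section 1]{CM}).
Jiang--Naber \cite{JN} use the equation for the Hessian of a harmonic function
to control splitting maps on neck regions, and \cite{AS} bounds gradients near a
singular set with a barrier. The other steps follow the outline of
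\cite{An1,An2,BKN}, and we include short proofs of all of them. For
$\epsilon$-regularity we use the point selection of Schoen \cite{Sc}; compare
Carron \cite{Ca}. For tangent cones we use an elementary case of the principle
that volume cones are metric cones \cite{CC}. None of these works is used as a
black box. The tools that we quote are listed in Section 2.

Section 2 also contains two elementary lemmas on solitons, and Section 3 the
$\epsilon$-regularity estimate. Section 4 proves Theorem \ref{main}, except for
the construction of the chart, which occupies Section 5.

\section{Preliminary results}

We write $\omega_n$ for the volume of the Euclidean unit ball, and use the
following standard facts.

\medskip\noindent{\bf (A) Comparison} \cite[Chapter 7]{Pe}.
On a complete manifold with $\Ric\ge-C_1g$, each distance function
$r=d(x,\cdot)$ satisfies $\Delta r\le(n-1)/r+K$ with $K=K(n,C_1)$. Consequently
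\begin{gather}
\Delta(r^2/2)\le n+Kr\quad\text{in the sense of distributions},\label{lap}\\
e^{-Kt}\,t^{-n}\Vol B(x,t)\quad\text{is nonincreasing in }t.\label{BG}
\end{gather}
Under (1)--(3) there is therefore a uniform $\kappa>0$ such that
\begin{equation}\label{vol}
\kappa t^n\le\Vol B(x,t)\le\kappa^{-1}t^n\qquad(0<t\le1).
\end{equation}
By Gromov's criterion, these volume bounds give pointed Gromov--Hausdorff
sublimits for all the sequences of spaces considered below.

\medskip\noindent{\bf (B) Local Cheeger--Gromov compactness}
(\cite{CGT}, \cite{Ha2}, \cite[Chapter 11]{Pe}).
Let proper length spaces $X_j$ converge to $X$ in the pointed Gromov--Hausdorff
sense, and let $G\subset X$ be open. Suppose that for each $x\in G$ there are
$s>0$ and $x_j\to x$ such that, for large $j$, the balls $B(x_j,s)$ are smooth
Riemannian $n$-manifolds on which \eqref{vol} holds and each $|\nabla^k\Rm|$ is
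bounded independently of $j$. Then $G$ is a smooth Riemannian manifold, and a
subsequence \emph{converges smoothly on $G$}. This means that there are
embeddings $\phi_j$ into $X_j$ of open sets exhausting $G$, with
$\phi_j(x)\to x$ locally uniformly and $\phi_j^*g_j\to g$ in
$C^\infty_{\rm loc}$. As the $\phi_j$ are almost isometric, any sequence
$y_j\to x\in G$ eventually lies in the $\phi_j$-image of any given neighbourhood
of $x$.

\medskip\noindent{\bf (C) Shi's local estimates}
(\cite{Sh}, \cite[Section 13]{Ha1}).
Let $g(t)$, $-\tau\le t\le0$, be a Ricci flow with $|\Rm|\le1$ on a manifold in
which $B_{g(-\tau)}(x,\sigma)$ is relatively compact. Then
$|\nabla^k\Rm|(x,0)\le C(n,k,\tau,\sigma)$.

\medskip\noindent{\bf (D) Linear elliptic theory.}
Besides the Schauder theory of \cite[Chapter 6]{GT}, we use
\cite[Theorems 9.15 and 9.19]{GT}. Let $\Omega\subset\R^n$ be a bounded smooth
domain, let $(g^{ab})$ be continuous and positive definite on
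$\overline\Omega$, and let $f\in L^q(\Omega)$ with $n<q<\infty$. Then
$g^{ab}\partial_a\partial_bv=f$ has a solution
$v\in W^{2,q}(\Omega)\subset C^{1,1-n/q}(\overline\Omega)$ with any given smooth
boundary values. On an open set where $g^{ab}$ and $f$ are $C^{k,\beta}$, with
$k\ge0$ and $0<\beta<1$, this solution is locally $C^{k+2,\beta}$.

\medskip
The potential enters the proof through the next two lemmas.

\begin{lemma}\label{grad}
On a closed soliton satisfying (1) and (2), $|\nabla u|\le A:=(1+C_1)C_2$.
\end{lemma}

\begin{proof}
Put $\Lambda=1+C_1$, so that $\nabla^2u\le\Lambda g$. Taylor's formula along
geodesics from a minimum point gives $u-\min u\le\Lambda C_2^2/2$. Along the
geodesic from $x$ with velocity $-\nabla u(x)/\Lambda$ it gives
$\min u\le u(x)-|\nabla u(x)|^2/(2\Lambda)$. Combine the two inequalities.
\end{proof}

\begin{lemma}\label{commute}
On a soliton let $L=\Delta-\nabla_{\nabla u}$, acting on tensors. If a function
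$h$ satisfies $Lh=0$, then
\[
L\,dh=dh,\qquad |L\nabla^2h|\le(2+c_n|\Rm|)\,|\nabla^2h| ,
\]
where $c_n$ depends only on $n$.
\end{lemma}

\begin{proof}
Let $T$ be a tensor, and let $F_{kj}$ be the curvature of the bundle in which
it takes values. Commuting derivatives gives
\begin{align*}
\Delta\nabla_jT&=\nabla_j\Delta T+R_{jk}\nabla_kT+2F_{kj}\nabla_kT
 +(\nabla_kF_{kj})T,\\
u_k\nabla_k\nabla_jT&=\nabla_j(u_k\nabla_kT)-u_{jk}\nabla_kT+u_kF_{kj}T .
\end{align*}
The last terms of the two lines are equal, because the Bianchi identity and
\eqref{soliton} give
\[
\nabla_kR_{kjab}=\nabla_aR_{jb}-\nabla_bR_{ja}
=-(\nabla_a\nabla_b-\nabla_b\nabla_a)u_j=u_kR_{kjab}.
\]
Subtracting, we obtain $L\nabla_jT=\nabla_jLT+\nabla_jT+2F_{kj}\nabla_kT$. Apply
this to $T=h$, for which $F=0$, and then to $T=dh$.
\end{proof}

\section{$\epsilon$-regularity for Ricci solitons}

In this section $(M,g,u)$ is a soliton with $|\nabla u|\le A$, and all balls are
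assumed to be relatively compact and to satisfy \eqref{vol}. Constants depend
only on $n$, $A$, $\kappa$ and the order of differentiation.

\begin{lemma}\label{shi}
If $s\le1$ and $|\Rm|\le s^{-2}$ on $B(x,s)$, then
$|\nabla^k\Rm|(x)\le C(k)s^{-2-k}$.
\end{lemma}

\begin{proof}
Rescale the ball to radius $1$. Then $\Ric+\nabla^2u=\lambda g$ with
$\lambda=s^2$, and still $|\nabla u|\le A$. Let $\psi_t$ be the flow of
$(1-2\lambda t)^{-1}\nabla u$ with $\psi_0=\mathrm{id}$. For
$-1/(2A+2)\le t\le0$ it maps $B(x,\frac12)$ into $B(x,1)$. Thus
$g(t)=(1-2\lambda t)\psi_t^*g$ is a Ricci flow on $B(x,\frac12)$ with
$|\Rm|\le1$. In particular the metrics $g(t)$ are uniformly equivalent, and (C)
applies.
\end{proof}

\begin{theorem}\label{eps}
There is $\epsilon>0$ such that, if $s\le\frac12$ and
$\int_{B(x,2s)}|\Rm|^{n/2}\,dV<\epsilon$, then
\[
|\nabla^k\Rm|\le C(k)s^{-2-k}\quad\text{on }B(x,s/2),\qquad k\ge0 .
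\]
\end{theorem}

\begin{proof}
Let $y$ maximize $(2s-d(x,\cdot))^2|\Rm|$ on the closure of $B(x,2s)$, and put
$Q=|\Rm|(y)$. Suppose that the maximum exceeds $4$, that is,
$Q^{-1/2}<\frac12(2s-d(x,y))$. Then $|\Rm|\le4Q$ on $B(y,Q^{-1/2})$, so Lemma
\ref{shi} gives $|\nabla\Rm|\le CQ^{3/2}$ on $B(y,\frac12Q^{-1/2})$. Hence
$|\Rm|\ge Q/2$ on $B(y,cQ^{-1/2})$ for a uniform $c\in(0,\frac12)$. By
\eqref{vol} the integral is at least $2^{-n/2}\kappa c^n$, and we take this
number as $\epsilon$. Under the hypothesis the maximum is therefore at most $4$.
So $|\Rm|\le4s^{-2}$ on $B(x,s)$, and Lemma \ref{shi} gives the assertion.
\end{proof}

\section{The proof of Theorem \ref{main}}

We pass to subsequences without comment.

\medskip\noindent{\bf Step 1. The limit.}
The $M_\alpha$ converge to a compact length space $M_\infty$, and the measures
$|\Rm|^{n/2}dV$ converge weakly to a finite measure $\nu$ on it. The set
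\[
S=\{p\in M_\infty:\nu(\{p\})\ge\epsilon\}
\]
is finite. Each point of $G=M_\infty\setminus S$ is the centre of a closed ball
of $\nu$-measure less than $\epsilon$. By Theorem \ref{eps} and (B), the
convergence is smooth on $G$, with embeddings $\phi_\alpha$. Normalize
$\min u_\alpha=0$. Lemma \ref{grad} and \eqref{soliton} bound
$u_\alpha\circ\phi_\alpha$ in $C^\infty_{\rm loc}$. We obtain in the limit a
soliton $(G,g,u)$ with $|\nabla u|\le A$ and $\int_G|\Rm|^{n/2}\,dV\le C_4$.

By \eqref{vol}, no volume concentrates at $S$. Distance spheres in $G$ are null
sets, since distance functions have unit gradient almost everywhere. So volumes
of balls converge, and \eqref{BG}, \eqref{vol} hold on $M_\infty$. Distance
functions converge uniformly, so \eqref{lap} holds on $G$ for the distance from
any point of $M_\infty$.

\medskip\noindent{\bf Step 2. Tangent cones.}
Fix $p\in S$ and put $r=d(p,\cdot)$. By \eqref{BG} and \eqref{vol}, the limit
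$\theta=\lim_{t\to0}\Vol B(p,t)/(\omega_nt^n)$ exists and is positive.

\begin{lemma}\label{cone}
Every sequence $s_j\to0$ has a subsequence along which $(M_\infty,s_j^{-1}d,p)$
converges, smoothly away from the vertex, to a cone $\R^n/\Gamma$. Here
$\Gamma\subset O(n)$ acts freely on $S^{n-1}$ and has order $1/\theta$.
\end{lemma}

\begin{proof}
The integral of $|\Rm|^{n/2}$ over $B(p,t)\cap G$ tends to $0$ with $t$. Theorem
\ref{eps} therefore gives $|\nabla^k\Rm|\le C(k)r^{-2-k}$ near $p$. By (B) we
obtain a limit $(Y,o)$, with smooth convergence on $Y^*=Y\setminus\{o\}$, and
$Y^*$ is flat because its curvature integral vanishes. As in Step 1,
\begin{equation}\label{Y}
\Vol B(o,t)=\theta\omega_nt^n,\qquad
\Delta\big(d(y,\cdot)^2/2\big)\le n\ \text{ on $Y^*$ for every $y\in Y$}.
\end{equation}
Write $r$ also for $d(o,\cdot)$. Then $\mu=n-\Delta(r^2/2)$ is a nonnegative
measure on $Y^*$, and for $\zeta\in C_c^\infty(0,\infty)$,
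\[
\int\zeta(r)\,d\mu=\int\big(n\zeta(r)+r\zeta'(r)\big)\,dV
=n\theta\omega_n\int_0^\infty(t^n\zeta)'\,dt=0 .
\]
So $\mu=0$, and $f=r^2/2$ is smooth with $\Delta f=n$ and $|\nabla f|^2=2f$.
Bochner's formula gives $|\nabla^2f|^2=n$, whence $\nabla^2f=g$. The flow of
$\nabla r$ now identifies $Y^*$ with the cone
$((0,\infty)\times\Sigma,\,dr^2+r^2g_\Sigma)$ over the closed manifold
$\Sigma=\{r=1\}$. Since $Y^*$ is flat, $\Sigma$ has constant curvature $1$.

Suppose that $\Sigma$ is disconnected, and let $y\in\Sigma$. On the cone over a
component not containing $y$ we have $d(y,\cdot)=1+r$. There
$\Delta(d(y,\cdot)^2/2)=n+(n-1)/r$, contrary to \eqref{Y}. Hence
$\Sigma=S^{n-1}/\Gamma$, and \eqref{Y} gives $|\Gamma|=1/\theta$.
\end{proof}

\noindent{\bf Step 3. The orbifold chart.}
We first smooth the function $r$. By Lemma \ref{cone}, for large $k$ we can
transplant the radius function of an approximating cone to a smooth function
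$\rho_k$ on $\{2^{-k-2}<r<2^{-k+2}\}$, in such a way that as $k\to\infty$
\begin{equation}\label{rho}
\rho_k/r\to1,\qquad|\nabla^m\rho_k|=O(r^{1-m})\quad\text{for each }m\ge1 .
\end{equation}
Let $\eta$ be a smooth function which is positive on $(\frac12,2)$ and zero
elsewhere, and put
\[
\rho=\frac{\sum_k\eta(2^k\rho_k)\,\rho_k}{\sum_k\eta(2^k\rho_k)} .
\]
Near $p$ the denominator is bounded below and each sum has at most four nonzero
terms. So $\rho$ is smooth and also satisfies \eqref{rho} as $r\to0$.

Let $\Phi_j$ be the embeddings given by Lemma \ref{cone}, restricted to annuli
in the cone, and let $|z|$ denote the radius on the cone. By \eqref{rho} and
Arzel\`a--Ascoli, $s_j^{-1}\rho\circ\Phi_j\to|z|$ in $C^\infty_{\rm loc}$. After
radial reparametrizations tending to the identity, we may assume that
$\rho\circ\Phi_j=s_j|z|$. By the last sentence of (B), we may also assume that
$\Phi_j$ maps each $\{|z|=t\}$ in its domain \emph{onto} $\{\rho=s_jt\}$.

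In particular $|\nabla\rho|\to1$ at $p$. For small $\rho_0$, the flow of
$\nabla\rho/|\nabla\rho|^2$ identifies $U=\{0<\rho<\rho_0\}$ with
$(0,\rho_0)\times S^{n-1}/\Gamma$. Let $N$ be the universal cover of $U$, which
has $1/\theta$ sheets, and lift $g,u,\rho$ to $N$. The $\Phi_j$ induce
isomorphisms of fundamental groups, so they lift to embeddings of Euclidean
annuli. Thus $N$ has the following property.

\begin{itemize}
\item[$(*)$] The function $\rho:N\to(0,\rho_0)$ is a proper submersion. Every
sequence $s_j\to0$ has a subsequence for which there are embeddings $\Phi_j$
into $N$ of annuli exhausting $\R^n\setminus\{0\}$, taking $\{|z|=t\}$ onto
$\{\rho=s_jt\}$, such that $s_j^{-2}\Phi_j^*g$ converges in
$C^\infty_{\rm loc}$ to the Euclidean metric.
\end{itemize}

\begin{proposition}\label{remove}
Let $(N,g,u)$ be a soliton of dimension $n\ge4$ which satisfies $(*)$ and has
bounded $|\nabla u|$. Then there is a diffeomorphism $h$ from an open set,
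containing $\{\rho<t\}$ for some $t>0$, onto a punctured ball
$B\setminus\{0\}\subset\R^n$, such that $\rho/4\le|h|\le4\rho$ and such that, in
the coordinates $h$, the pair $(g,u)$ extends to a smooth soliton on $B$.
\end{proposition}

This is proved in Section 5. It makes $N\cup\{0\}$ a smooth soliton. The deck
transformations preserve $g$ and $\rho$, so they extend to distance-preserving
maps fixing $0$. Such maps take geodesics to geodesics and preserve angles, so
they are orthogonal linear maps in normal coordinates at $0$. They act freely
away from $0$. A neighbourhood of $p$ is therefore the quotient of a smooth
soliton on $B^n$ by a subgroup of $O(n)$ of order $1/\theta$ acting freely on
$S^{n-1}$.

\medskip\noindent{\bf Step 4. Every point of $S$ is singular.}
Choose $s>0$ with $B(p,2s)\cap S=\{p\}$, and points $p_\alpha\to p$. Let
$Q_\alpha$ be the maximum of $|\Rm|$ on the closure of $B(p_\alpha,s)$, attained
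at $x_\alpha$. Since $\nu(\{p\})>0$, \eqref{vol} forces $Q_\alpha\to\infty$, and
then $x_\alpha\to p$. By Lemma \ref{shi} and (B),
$(M_\alpha,Q_\alpha g_\alpha,x_\alpha)$ converges smoothly to a complete
manifold $(M',x')$ with $\Ric\ge0$ and $|\Rm|(x')=1$. For all $R,t>0$,
\eqref{BG} gives
\[
R^{-n}\Vol B(x',R)\ge e^{-Kt}\,t^{-n}\Vol B(p,t).
\]
Letting $t\to0$, we find $\Vol B(x',R)\ge\theta\omega_nR^n$. If $\theta=1$, the
equality case of Bishop's inequality makes $M'$ flat, a contradiction. So the
group at $p$ is nontrivial. Hence $S$ is exactly the singular set, and the first
part of Theorem \ref{main} is proved.

\medskip\noindent{\bf Step 5. Odd dimensions.}
Let $n$ be odd and suppose that $p\in S$. For small $t$ and large $\alpha$, the
set
\[
D=B(p_\alpha,t/2)\cup\phi_\alpha(\{t/4\le\rho\le t\})\subset M_\alpha
\]
is a compact manifold with boundary
$\phi_\alpha(\{\rho=t\})\cong S^{n-1}/\Gamma$, again by the last sentence of
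(B). The double of $D$ is closed and of odd dimension, so its Euler
characteristic vanishes. Thus $2\chi(D)=\chi(\partial D)=2/|\Gamma|$. This
forces $|\Gamma|=1$, contrary to Step 4.

So $S$ is empty and the convergence is smooth everywhere. For large $\alpha$,
$\phi_\alpha$ embeds the closed manifold $M_\infty$ in the connected manifold
$M_\alpha$ of the same dimension, and is therefore a diffeomorphism. \qed

\begin{remark}
Hypothesis (1) is known to be unnecessary (compare \cite{We,HM}), and the proof
above recovers this. On a closed soliton the scalar curvature $R$ is
nonnegative, and $R+|\nabla u|^2=2u$ after adding a constant to $u$ (see
\cite[Section 2]{HM}). So $\sqrt{2u}$ is $1$-Lipschitz, and
$2u=n-\Delta u\le n$ at a minimum point. Hence $|\nabla u|\le A:=\sqrt n+C_2$.
By \cite[Theorem 1.1]{WW}, the conditions $\Ric+\nabla^2u\ge0$ and
$|\nabla u|\le A$ imply $\Delta r\le(n-1)/r+2A$, which gives (A). The only other
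use of (1) was for $\Ric\ge0$ on $M'$. But in that limit $du_\alpha$ tends to
zero with locally bounded derivatives of all orders, so $M'$ is Ricci-flat by
\eqref{soliton}.
\end{remark}

\section{Smoothness of the limiting metric}

We now prove Proposition \ref{remove}. We begin with some consequences of $(*)$.
It suffices to check each of them along the subsequences provided by $(*)$. As
$\rho\to0$,
\begin{equation}\label{asym}
|\nabla\rho|\to1,\qquad|\nabla^2(\rho^2/2)-g|\to0,\qquad\rho^2|\Rm|\to0 .
\end{equation}
Decreasing $\rho_0$, we may assume that the flow lines of
$\nabla\rho/|\nabla\rho|^2$, which we call \emph{rays}, have speed at most $2$.
The level sets of $\rho$ are spheres of intrinsic diameter $O(\rho)$. Hence a
function whose differential is $O(\rho^{-b})$, with $b<1$, has a limit as
$\rho\to0$.

The forms $\Phi_j^*du$ are $O(s_j)$, and their covariant derivatives
$\Phi_j^*(g-\Ric)$ tend to $0$ in $C^\infty_{\rm loc}$. So in the charts
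$\Phi_j$ the coefficients of $s_j^2L$ converge smoothly to those of the
Euclidean Laplacian. If $Lh=0$ and $t$ is small, the interior Schauder estimates
for $h$, and for $h$ minus a constant, therefore give
\begin{equation}\label{schauder}
\max_{\rho=t}|dh|\le\frac Ct\max_{t/2\le\rho\le2t}|h|,\qquad
\max_{\rho=t}|\nabla^2h|\le\frac Ct\max_{t/2\le\rho\le2t}|dh| .
\end{equation}
Put $V=2+c_n|\Rm|$, so that $V=o(\rho^{-2})$.

\begin{lemma}\label{max}
There is $s_0\in(0,\rho_0/2)$ with the following property. Let $s\le s_0$, and
let $T$ be a tensor which is continuous on $\{\rho\le s\}$ and smooth on
$\{\rho<s\}$. If $|LT|\le V|T|$ and $|T|=o(\rho^{-3/2})$, then
\[
|T|\le(s/\rho)^{1/4}\max_{\rho=s}|T| .
\]
\end{lemma}

\begin{proof}
By \eqref{asym} and the bound on $\nabla u$,
\[
(L+V)\rho^{-b}=\big(b(b+2-n)+o(1)\big)\rho^{-b-2}.
\]
Since $n\ge4$, we can choose $s_0$ so that this is negative on
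$\{\rho\le s_0\}$ for both $b=\frac14$ and $b=\frac32$. For $\tau>0$ put
\[
w=(s/\rho)^{1/4}\max_{\rho=s}|T|+\tau\rho^{-3/2},
\]
so that $Lw<-Vw$. The ratio $|T|/w$ is less than $1$ on $\{\rho=s\}$ and tends
to $0$ as $\rho\to0$. If its supremum $m$ exceeds $1$, then $mw-|T|$ attains the
minimum value $0$ at an interior point. Near that point $T\ne0$, so $|T|$ is
smooth and $L|T|\ge-|LT|\ge-V|T|$. At the point itself we get
\[
0\le L(mw-|T|)<-V(mw-|T|)=0,
\]
which is absurd. Thus $|T|\le w$, and we let $\tau\to0$.
\end{proof}

\begin{lemma}\label{hess}
Let $s\le s_0$, and let $h$ be a bounded solution of $Lh=0$ on $\{\rho<2s\}$.
Then on $\{\rho\le s\}$,
\[
|dh|\le(s/\rho)^{1/4}\max_{\rho=s}|dh|,\qquad
|\nabla^2h|\le(s/\rho)^{1/4}\max_{\rho=s}|\nabla^2h| .
\]
\end{lemma}

\begin{proof}
By Lemma \ref{commute}, both $dh$ and $\nabla^2h$ satisfy $|LT|\le V|T|$. By
\eqref{schauder} we have $|dh|=O(\rho^{-1})$, so Lemma \ref{max} gives the first
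estimate. Now \eqref{schauder} yields $|\nabla^2h|=O(\rho^{-5/4})$, and Lemma
\ref{max} gives the second.
\end{proof}

\begin{proof}[Proof of Proposition \ref{remove}]
\emph{(a) Construction of $h$.}
Take $s_j$ and $\Phi_j$ as in $(*)$. On $\{t\le\rho\le2s_j\}$ solve the
$\R^n$-valued Dirichlet problem for $L$, with values $s_j\Phi_j^{-1}$ on the
outer boundary and $0$ on the inner boundary. By the maximum principle the
solution is bounded by $2s_j$. Letting $t\to0$ along a subsequence, we obtain
\[
h_j:\{\rho\le2s_j\}\to\R^n,\qquad Lh_j=0,\qquad|h_j|\le2s_j,
\]
with the same outer boundary values. By the interior and boundary Schauder
estimates, a subsequence of $s_j^{-1}h_j\circ\Phi_j$ converges smoothly on
compact subsets of $\{0<|z|\le2\}$. The limit is bounded and harmonic, so it
extends harmonically over the origin. It equals $z$ on $\{|z|=2\}$, and hence
everywhere.

Let $\delta=1/(34n)$. Fix a large $j$, and write $s=s_j$,
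$h=h_j=(h^1,\dots,h^n)$ and $g^{ab}=\langle dh^a,dh^b\rangle$. On $\{\rho=s\}$
we then have $|g^{ab}-\delta^{ab}|\le\delta$ and $|\nabla^2h^a|\le\delta/s$.
Lemma \ref{hess} gives, on all of $\{\rho\le s\}$,
\begin{equation}\label{key}
|dh^a|\le2(s/\rho)^{1/4},\qquad
|\nabla^2h^a|\le\frac\delta s(s/\rho)^{1/4},\qquad
|dg^{ab}|\le4\delta(s\rho)^{-1/2}.
\end{equation}
Integrating the last bound along rays, we find
$|g^{ab}-\delta^{ab}|\le17\delta=1/(2n)$. So the eigenvalues of $(g^{ab})$ lie
in $[\frac12,\frac32]$, and
\begin{equation}\label{bilip}
\tfrac12|\xi|\le|dh(\xi)|\le2|\xi|
\quad\text{for all tangent vectors $\xi$ on }\{\rho\le s\}.
\end{equation}
Moreover, $g^{ab}$ and $h$ have limits as $\rho\to0$. Subtracting a constant
from $h$, we arrange that its limit is $0$. Then $|h|\le4\rho$.

\medskip
\emph{(b) The map $h$ is a chart.}
Let $Z=\nabla(\rho^2/2)$ and $E=h-dh(Z)$. As $\rho\to0$ we have $E\to0$ and, by
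\eqref{asym}, \eqref{key} and \eqref{bilip},
\[
dE(\xi)=dh(\xi-\nabla_\xi Z)-\nabla^2h(\xi,Z)=o(1)|\xi| .
\]
Integration along rays gives $E=o(\rho)$. Since
$|dh(Z)|\ge\frac12\rho|\nabla\rho|$, there is $t\in(0,s)$ such that
\begin{equation}\label{proper}
\rho/4\le|h|\le4\rho\quad\text{on }\{\rho\le t\}.
\end{equation}
Let $B\subset\R^n$ be the open ball of radius $t/8$ about $0$, and let
$W=\{\rho<t\}\cap h^{-1}(B)$. By \eqref{bilip} and \eqref{proper},
$h:W\to B\setminus\{0\}$ is a proper local diffeomorphism, and so a covering.
As $B\setminus\{0\}$ is simply connected, each component of $W$ is mapped
diffeomorphically onto it. By \eqref{proper}, each component meets the connected
subset $\{\rho<t/32\}$ of $W$. So there is only one component.

\medskip
\emph{(c) Regularity.}
We use $h$ to identify $W$ with $B\setminus\{0\}$. The $g^{ab}$ are then the
components of the inverse metric, and by (a) they extend to a continuous
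positive definite matrix on $B$. Since $L$ annihilates the coordinate functions,
it acts on functions as $g^{cd}\partial_c\partial_d$. The identity
$L\,dh^a=dh^a$ of Lemma \ref{commute} thus gives
\begin{equation}\label{system}
g^{cd}\partial_c\partial_d\,g^{ab}
=f^{ab}:=2g^{ab}+2\langle\nabla^2h^a,\nabla^2h^b\rangle
\qquad\text{on }B\setminus\{0\}.
\end{equation}
By \eqref{key} and \eqref{proper}, $f^{ab}=O(|h|^{-1/2})$, so
$f^{ab}\in L^{3n/2}$.

On the smooth domain $\Omega=\{\rho<t/64\}\cup\{0\}$, let
$v\in W^{2,3n/2}(\Omega)$ be the solution given by (D) of
$g^{cd}\partial_c\partial_dv=f^{ab}$ with $v=g^{ab}$ on $\partial\Omega$. The
difference $v-g^{ab}$ is bounded, vanishes on $\partial\Omega$, and is smooth
and annihilated by $L$ on $\Omega\setminus\{0\}$. It vanishes by Lemma
\ref{max}. Hence $g^{ab}\in W^{2,3n/2}(\Omega)\subset C^{1,1/3}$.

The components of $\nabla^2h^a$ are the negatives of the Christoffel symbols, so
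$f^{ab}$ is a smooth function of the metric and its first derivatives. By (D)
and \eqref{system}, $g\in C^{k,1/3}_{\rm loc}$ therefore implies
$g\in C^{k+1,1/3}_{\rm loc}$ for every $k\ge1$. Thus $g$ is smooth on $B$.

Finally, the equation $Lh^a=0$ reads $g^{ab}\partial_bu=\Delta h^a$, and its
right side is now smooth on $B$. So $du$ extends to a smooth closed form on $B$,
and $u$ extends smoothly as well. Equation \eqref{soliton} holds at the origin
by continuity. This proves Proposition \ref{remove} and completes the proof of
Theorem \ref{main}.
\end{proof}

\end{document}
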